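# Negative Kinetic Temperature in an Arbitrarily Weak Optical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a gas at negative temperature needs neither a band gap nor a minimum lattice depth. An explicit chirped standing wave, added to an ordinary harmonic trap, isolates $J^3$ motional states from energy-conserving collisions of any number of atoms. Its depth is of order $\theta J^{1/3}\hbar\omega$, with $\theta$ arbitrarily small, while the isolated states span $3(J-1)\hbar\omega$. Within the quantum Boltzmann equation, we prove that every energetically inverted distribution on these states relaxes to negative temperature. We bound the losses under the many-body Schrödinger equation, and we show that a frequency sweep inverts the temperature without reversing the trap or the scattering length.

---

A heat bath at negative temperature amplifies the motion that an ordinary bath would damp. Such baths were first made from nuclear spins [1,2], whose energy has a ceiling. Kinetic energy has none. A gas can therefore equilibrate at negative temperature only if collisions mix a bounded set of motional states without leading out of it.

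Mosk [3] showed that the lowest band of a cubic optical lattice can be such a set. If $W$ is the band width and $\Delta$ the gap along one axis, two atoms lack the energy to leave the band when $\Delta>5W$. This requires a depth $U_0$ with $q=U_0/4E_r>0.936$, where $E_r$ is the recoil energy, so $U_0$ is at least about $10W$. For $m$ atoms the same energy count gives $\Delta>(3m-1)W$, which no lattice satisfies for all $m$. The scheme was refined by Rapp, Mandt, and Rosch [4], realized by Braun *et al.* [5], and extended to a triangular lattice [6]. All of these works rely on a band gap and, for bosons, on an inverted trap and attractive interactions. Light has also been thermalized at negative temperature, in the finitely many guided modes of a fiber [7].

In this Letter, we remove both the depth threshold and the restriction on $m$. In our scheme the atoms have ample energy to leave, but every exit is off resonance. We first construct the potential and prove that its depth can be an arbitrarily small fraction of the protected energy range. We then treat thermalization, losses, and temperature inversion. The price is that interaction energies must be small compared with a fraction of the trap quantum.

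We set $\hbar$, $k_B$, the atomic mass, and the trap frequency $\omega$ to one. The Hamiltonian of one atom is $h_x+h_y+h_z$, with

$$h=-\tfrac12\partial_x^2+\tfrac12x^2+U(x).\tag{1}$$

For an integer $J\ge2$ and $0<\theta<1$, we choose

$$U=\theta-(\ln D_J)'',\qquad D_n(x)=\det\Big[\int_{-\infty}^{\infty}\sigma^{j+k}w\,d\sigma\Big]_{j,k=0}^{n-1},\qquad w=|\sigma|^\theta e^{-(\sigma-x)^2}.\tag{2}$$

The determinants are positive, even, and analytic in $x$, and $D_0=1$. We will see that the levels of $h$ are exactly

$$E_n=\begin{cases}n+\frac12,&0\le n<J,\\ n+\frac12+\theta,&n\ge J.\end{cases}\tag{3}$$

Potentials with one finite and one infinite ladder are known from supersymmetric quantum mechanics and the fourth Painlevé equation [8,9]. Traps with designed spectra have been studied for other purposes [10]. What we add is the use of this spectrum to sustain a negative temperature, and a uniform bound on the depth it requires.

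We need a few facts about the orthonormal polynomials $P_n(\sigma)$ of the weight $w$. Write their recurrence as

$$\sigma P_n=\sqrt{\beta_{n+1}}P_{n+1}+(x+\xi_n)P_n+\sqrt{\beta_n}P_{n-1},$$

where $\beta_0=0$ and $\beta_n=D_{n+1}D_{n-1}/D_n^2$, and put $r_n=2\beta_n-n$. Differentiating the orthogonality relations in $x$ gives the Toda equations

$$r_n'=4\beta_n(\xi_n-\xi_{n-1}),\qquad \xi_n'=r_{n+1}-r_n,\qquad(\ln D_n)'=2\sum_{j<n}\xi_j.\tag{4}$$

Hence $U=\theta-2r_J$. For $x\ge0$, a shift and a normalization turn the weight into

$$\tilde w=\Big(\frac{|\sigma+x|}{1+x}\Big)^\theta e^{-\sigma^2},\tag{5}$$

whose moments tend to the Gaussian ones as $x\to\infty$. In that limit $\xi_n\to0$, $r_n\to0$, $U\to\theta$, and $D_n\sim{\rm const}\cdot x^{n\theta}$.

To obtain Eq. (3), let $h_0$ be the pure oscillator. It acts on $e^{-x^2/2+2x\sigma-\sigma^2}$ as $\sigma\partial_\sigma+\frac12$. Integration by parts then shows that $\varphi_k=e^{x^2/2}\int\sigma^kw\,d\sigma$ solves $h_0\varphi_k=-(k+\theta+\frac12)\varphi_k$. The Wronskian of $\varphi_0,\dots,\varphi_{n-1}$ is $\mathcal W_n\propto e^{nx^2/2}D_n$, which has no zeros.

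By the Darboux–Crum theorem [11], the operators $h^{(n)}=h_0-(\ln\mathcal W_n)''$ and $h^{(n+1)}$ have the same spectrum, except at the energy $-(n+\theta+\frac12)$. There $h^{(n+1)}$ has the solution $\mathcal W_n/\mathcal W_{n+1}\propto e^{-x^2/2}D_n/D_{n+1}$, which is normalizable. Each step thus adds exactly one level. Since $h=h^{(J)}+J+\theta$, Eq. (3) follows.

We call the $J^3$ states with $n_x,n_y,n_z<J$ the *box*. For a group of $m$ atoms, let $S$ be the number of their $3m$ quantum numbers that are at least $J$. Their energy is $3m/2+\theta S$ plus an integer. A collision that starts in the box and ends outside it therefore violates energy conservation by at least

$$\gamma_m=\min_{1\le S\le3m}{\rm dist}(S\theta,\mathbb Z).\tag{6}$$

This equals $\theta$ when $(3m+1)\theta\le1$. From now on we take $\theta$ irrational, so that $\gamma_m>0$ for all $m$. *The box is then closed under energy-conserving collisions of every order.*

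We show next that the potential is weak. There is a constant $C$, independent of $J$ and $\theta$, such that

$$\sup_x|U(x)|\le C\,\theta J^{1/3}.\tag{7}$$

The ratio of depth to protected energy range is thus $O(\theta J^{-2/3})$, compared with ten or more in Ref. [3]. It vanishes as $\theta\to0$, and also as $J\to\infty$ with the margins $\gamma_m$ held fixed. Large-$J$ asymptotics of $D_J$ are known in the bulk and at the edge [12]. Because we need all $x$, $J$, and $\theta$ at once, we give a direct proof. Below, $C$ may change from line to line.

The starting point is a pair of known identities [13],

$$r_{n+1}+r_n=\theta-2(x+\xi_n)\xi_n,\qquad r_n(r_n-\theta)=4\beta_n\xi_n\xi_{n-1}.\tag{8}$$

The first states that $\partial_\sigma(\sigma P_n^2w)$ integrates to zero. The same statement for $P_n^2w$ and $P_nP_{n-1}w$ gives $2\xi_n=\theta\int P_n^2w/\sigma$ and $r_n=\theta\sqrt{\beta_n}\int P_nP_{n-1}w/\sigma$. Put $c_n=\int P_nw/\sigma$. By orthogonality, the first integral is $P_n(0)c_n$, while the second equals both $P_{n-1}(0)c_n$ and $P_n(0)c_{n-1}+\beta_n^{-1/2}$. This proves the second identity.

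Now define

$$u=U/\theta,\qquad R^2=2J+\theta,\qquad\zeta=4\beta_J(\xi_J+\xi_{J-1})/\theta,$$

so that $R^2-\theta u=4\beta_J>0$. Equations (4) and (8) give

$$\theta u'=-8\beta_J(\xi_J-\xi_{J-1}),\qquad(\xi_J+\xi_{J-1})'=-2(\xi_J-\xi_{J-1})(x+\xi_J+\xi_{J-1}).$$

With $F(u)=(R^2-\theta u)(u^2-1)$, it follows that

$$\zeta'=xu',\qquad\tfrac14u'^2=\zeta^2-F(u),\qquad u''=4x\zeta-2F'(u).\tag{9}$$

The third equation is the derivative of the second, since $u$ is analytic and not constant. At $x=0$, parity gives $\zeta=u'=0$, and hence $u=\pm1$. By symmetry we need only consider $x\ge0$.

Let $s=xu-\zeta=\int_0^xu$ and $p^2=R^2-x^2$. Then Eq. (9) becomes

$$u''+4p^2u+4xs=2\theta(3u^2-1),\tag{10}$$

$$\tfrac14u'^2+p^2u^2=R^2-2xus+s^2+\theta u(u^2-1).\tag{11}$$

At infinity, $u\to1$ and $x-s=(\ln D_J)'/\theta\to0$.

Assume first that $R\ge100$. We begin with the interior $0\le x\le x_1$, where $x_1^2=R^2-25R^{2/3}$, so that $p^3\ge125R$. Write $pu=A\cos\chi$ and $u'=-2A\sin\chi$, with $A(0)=R$. As long as $A\le2R$, we have $|u'|\le4R$, $|u|\le2R/p$, and $|3u^2-1|\le12R^2/p^2$. By Eq. (10),

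$$(s/p)'=\frac{2\theta(3u^2-1)-u''}{4p^3}.$$

The first term integrates to at most $6R/p^3$ in modulus, because $\int_0^xp^{-5}\le1/(Rp^3)$. The second gives at most $2R/p^3$ after an integration by parts. Hence $|s|\le8R/p^2$, and Eq. (11) yields

$$|A^2/R^2-1|\le40R/p^3+64/p^4<\tfrac13.\tag{12}$$

So $A$ never reaches $2R$, and these bounds hold throughout the interior. Equation (10) also gives

$$\chi'=2p+\frac{x\sin\chi\cos\chi}{p^2}+\frac{2xs-\theta(3u^2-1)}{A}\cos\chi,\qquad|\chi'-2p|\le\frac{35R}{p^2}<p.\tag{13}$$

Thus $U\approx(\theta R/p)\cos\chi$ is a standing wave with local wave number $2p$. It meets the Bragg condition everywhere for atoms at the top of the finite ladder. At the trap center it corresponds to $q\approx\theta/(2J+\theta)$.

Between $p=10R^{1/3}$ and $p=5R^{1/3}$, the phase grows by at least $\int p\,dx\ge875/3>2\pi$. There is therefore a point $x_*\le x_1$ in this range with $\cos\chi=1$, at which

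$$u_*=u(x_*)\ge R^{2/3}/15>\sqrt2,\qquad\zeta(x_*)=x_*u_*-s(x_*)>0.\tag{14}$$

This also shows that the power $J^{1/3}$ in Eq. (7) is sharp for our potential.

To control the edge, we first show that $\zeta>0$ wherever $x\ge x_*$ and $u\ge1$. While $u>1$, $\zeta$ cannot vanish, because $\zeta^2\ge F(u)>0$. Nor can it vanish when $u$ comes down to 1, since Eq. (9) would make that point a strict maximum. At such a point $u$ therefore crosses downward, with $x-s=\zeta>0$. While $u<1$, the function $x-s$ increases. As it tends to zero at infinity, $u$ must return to 1. It does so with $\zeta=x-s>0$, and crosses upward. Repeating this argument proves the claim. Since $u\to1$, it also shows that every excursion below 1 is followed by a maximum above 1.

Consider any maximum at $x_b>x_*$ with height $u_b>1$. We claim that $u_b>u_*$. Otherwise, let $x_a\ge x_*$ be the last earlier point with $u=u_b$. Then

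$$\zeta(x_b)=\zeta(x_a)+\int_{x_a}^{x_b}(u_b-u)\,dx>\zeta(x_a)>0,$$

which contradicts $\zeta(x_a)^2\ge F(u_b)=\zeta(x_b)^2$. Furthermore, $u''\le0$ at the maximum implies $2x_b\sqrt{F(u_b)}\le F'(u_b)\le2u_b(R^2-\theta u_b)$. Squaring and using Eq. (14), we find

$$x_b^2\le R^2+\frac{R^2}{u_b^2-1}-\theta u_b\le x_2^2-\theta u_b,\qquad x_2^2\equiv R^2+450R^{2/3}.\tag{15}$$

No such maximum lies beyond $x_2$, so $1\le u\le u(x_2)$ for all $x\ge x_2$. Equation (15) and the interior bound at $x_1$ also show that $\theta u\le475R^{2/3}$ for all $x\ge x_1$.

There remains the window $[x_1,x_2]$, whose length is at most $475R^{-1/3}$. In it, the last term of Eq. (11) is at most $475R^{2/3}u^2+1$. With $M^2=R^2+R^{2/3}u^2+R^{4/3}s^2$, Eq. (11) gives $|u'|\le CM$, and hence $M'\le CR^{1/3}M$. Since $M(x_1)\le2R$, Gronwall's inequality gives $M\le CR$, that is, $|u|\le CR^{2/3}$. This proves Eq. (7) for $R\ge100$.

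For the finitely many remaining $J$, we use Eq. (5). Each moment of $\tilde w$ and its $\theta$ derivative are bounded uniformly in $x\ge0$ and $0\le\theta\le1$. The determinants are bounded away from zero, because $\tilde w\ge e^{-\sigma^2}$ on $[1,2]$. So $\partial_\theta r_J$ is bounded. As $r_J=0$ at $\theta=0$, we get $|U|\le C\theta$, which completes the proof. We have not tried to optimize $C$.

We now turn to thermalization. We use the standard Boltzmann equation for bosons in discrete trap levels [14],

$$\dot f_a=\sum_{b,c,d}\Gamma_{ab}^{cd}\big[f_cf_d(1+f_a)(1+f_b)-f_af_b(1+f_c)(1+f_d)\big].\tag{16}$$

The rate $\Gamma$ vanishes unless energy is conserved. Otherwise it is proportional to $a_{sc}^2\big(\int\Psi_a\Psi_b\Psi_c\Psi_d\big)^2$, where the $\Psi$ are the real eigenfunctions and $a_{sc}\ne0$ is the scattering length. By Eq. (6), a gas in the box stays there. *Every initial distribution in the box, with energy per atom strictly between $3J/2$ and the maximum $3J-3/2$, converges to a Bose–Einstein distribution with $T<0$.* The maximum itself is the stationary state at $T=-0$.

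Two kinds of collision suffice for the proof. Call the box states with $n_x+n_y+n_z=\nu$ the shell $\nu$. In the first kind, two atoms in one state move together to another state of the same shell. In the second, two atoms in shell $\nu$ move to the shells $\nu\pm1$:

$$(n_x,n_y,n_z)+(n_x+1,n_y-1,n_z)\to(n_x+1,n_y,n_z)+(n_x,n_y-1,n_z).$$

Up to a permutation of the axes, such a pair exists in every shell except the lowest and the highest. In both kinds the integrand of the matrix element is a square, so $\Gamma>0$. An additive quantity conserved by the first kind depends only on $\nu$, and the second kind forces it to be affine in $\nu$. Atom number and energy are thus the only collision invariants.

Next, $\dot f_a\ge-Cf_a+\Gamma_{ab}^{cd}f_cf_d$, so the set of states occupied at all $t>0$ contains the initial support and is closed under collisions. It includes a state of an intermediate shell: if only the top and bottom states are occupied at first, an exchange of $n_x$ between them produces one, again with $\Gamma>0$. The two kinds of collision then fill the whole box.

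For positive $f$, the entropy $\sum_a[(1+f_a)\ln(1+f_a)-f_a\ln f_a]$ increases strictly unless $\ln(1+1/f_a)$ is a collision invariant, that is, unless

$$f_a=\frac1{e^{(E_a-\mu)/T}-1}.\tag{17}$$

The distributions with given number and energy form a compact set. Any limit point of a trajectory starts a trajectory of constant entropy, which is positive for $t>0$, so it has the form (17). Strict concavity of the entropy makes this distribution unique, and the trajectory converges to it. Finally, Eq. (17) is monotonic in $E_a$. Its mean energy exceeds the uniform average $3J/2$ exactly when it is increasing, which means $T<0$.

This result holds for either sign of $a_{sc}$. The inverted energy is that of ordinary motion with positive mass. As $\theta\to0$ the box states become oscillator states, and half of their energy is bare kinetic energy.

We examine next the escape from the box without using Eq. (16). There is no Zener tunneling, because all one-atom states are bound. Let $H=H_0+V$ describe $N$ atoms, with a bounded pair interaction $V=\sum_{i<j}v_{ij}$. Let $\rho$ be a density matrix that is a function of $H_0$ and has $S=0$, such as the canonical ensemble of the box at any $T<0$. If $\|V\|\le\gamma_N/4$, then *for all times*

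$$\|\rho(t)-\rho\|_1\le16\|V\|/\gamma_N.\tag{18}$$

Indeed, each eigenvalue of $H_0$ with $S=0$ lies at least $\gamma_N$ from the rest of the spectrum. Its projector $\Pi$ has finite rank $d$. Integrating the resolvent identity around a circle of radius $\gamma_N/2$ gives a spectral projector $\tilde\Pi$ of $H$, of the same rank, with $\|\tilde\Pi-\Pi\|\le4\|V\|/\gamma_N$ [15]. Hence $\|\tilde\Pi-\Pi\|_1\le8d\|V\|/\gamma_N$. Replacing each $\Pi$ in $\rho$ by $\tilde\Pi$ gives an exactly stationary state within $8\|V\|/\gamma_N$ of $\rho$, and Eq. (18) follows.

The condition on $V$ becomes severe for large $N$, so we add a bound that is uniform in $N$ and $J$. Put $\varepsilon=N\|v\|$. Let $K$ be the sum of all quantum numbers smaller than $J$, which is the excitation energy held in the finite ladders. For each integer $\ell\ge1$ there is a constant $C=C(\ell,\theta)$ with the following property. If $\varepsilon\le1/C$, there is a unitary $e^{iG}$ such that, for *every* $\rho$ with $S=0$, the dressed state $e^{-iG}\rho e^{iG}$ evolves with

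$$\frac{\langle S\rangle_t}{N}\le C\varepsilon,\qquad\frac{|\langle K\rangle_t-{\rm Tr}\,\rho K|}{NJ}\le C\varepsilon\qquad\text{for }|t|\le\varepsilon^{-\ell}.\tag{19}$$

Both the atoms and their inverted energy are thus retained for longer than any power of $1/\varepsilon$.

The proof adapts the normal form used for prethermalization [16]. For a sum $O=\sum_XO_X$ of terms acting on sets $X$ of atoms, define $|O|=\max_i\sum_{X\ni i}\|O_X\|$. Then $\|O\|\le N|O|$ and $|V|\le\varepsilon$. If the terms of $O$ and $O'$ involve at most $k$ and $k'$ atoms, those of their commutator involve at most $k+k'-1$, and

$$|[O,O']|\le2(k+k')|O||O'|.\tag{20}$$

The nonzero Bohr frequencies $\Omega$ of $k$ atoms satisfy $|\Omega|\ge\gamma_k$. Choose a real, odd, integrable function of $t$ whose Fourier transform is smooth and equals $1/(i\Omega)$ in that range. Integrating $e^{iH_0t}O_Xe^{-iH_0t}$ against it gives an operator $G_X$ with $O_X=Z_X+i[H_0,G_X]$. Here $[Z_X,H_0]=0$ and $\|Z_X\|,\|G_X\|\le C\|O_X\|$.

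Applying this decomposition order by order in $V$ yields $G=G_1+\dots+G_{2\ell}$. The terms of $G_j$ involve at most $j+1$ atoms, and $|G_j|,|[H_0,G_j]|\le C\varepsilon^j$. The result is

$$e^{iG}He^{-iG}=H_0+Z+Q,$$

where $|Z|\le C\varepsilon$, each $Z_X$ commutes with $H_0$, and $Q$ collects the orders above $2\ell$. By Eq. (20), the commutator series converges geometrically for small $\varepsilon$. Hence $\|[Q,S]\|\le CN\varepsilon^{2\ell+1}$ and $\|[Q,K]\|\le CJN\varepsilon^{2\ell+1}$.

Since $\theta$ is irrational, the energy of the atoms in $X$ determines their count $S_X$, so $Z_X$ commutes with $S_X$. In the transformed frame, therefore, $\langle S\rangle_t\le CN\varepsilon^{2\ell+1}|t|$. Moreover, $[Z_X,K]$ vanishes on the subspace $S_X=0$, where $K_X$ equals the energy up to a constant. It follows that $\pm i[Z,K]\le CJ\varepsilon S$, and

$$|d\langle K\rangle_t/dt|\le CJ\big(\varepsilon\langle S\rangle_t+N\varepsilon^{2\ell+1}\big).$$

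We integrate this and undo the transformation, which changes $S$ by at most $CN\varepsilon$ and $K$ by at most $CJN\varepsilon$. This proves Eq. (19).

The temperature can be inverted by chirped ladder climbing [17], which here stops at the top of the finite ladder. We assume that interactions are negligible during the pulse. With $\tau=\lambda t$, apply along each axis the potential

$$2\lambda B(\tau)\cos[t+\Phi(\tau)]\,\sin\kappa x.\tag{21}$$

The smooth envelope $B$ is positive except at the two ends, where it vanishes. The detuning $\Phi'$ runs from a negative to a positive value. Let $\psi_n$ be the eigenfunctions of $h$. Each coupling $d_n=\int\psi_n\psi_{n+1}\sin\kappa x\,dx$ is analytic in $\kappa$, and is not identically zero because $\psi_n\psi_{n+1}$ is odd. So $d_0,\dots,d_{J-2}$ are all nonzero for $\kappa$ outside a discrete set.

Starting from a level $n<J$, only the transitions to $n\pm1$ inside the finite ladder are resonant. All others are detuned by at least $\theta$. One integration by parts in the Duhamel formula shows that, for fixed $B$ and $\Phi$, they change the state by $O(\lambda/\theta)$. In the rotating frame, the evolution in $\tau$ is then generated by

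$$-\Phi'\sum_{n<J}n\,|n\rangle\langle n|+B\sum_{n<J-1}d_n\big(|n+1\rangle\langle n|+|n\rangle\langle n+1|\big).\tag{22}$$

A real symmetric tridiagonal matrix with nonzero off-diagonal elements has simple eigenvalues. At the two ends the matrix is diagonal and nondegenerate, with the levels in opposite order. By the adiabatic theorem, a slow enough sweep with small enough $\lambda$ takes every $n$ to $J-1-n$, with arbitrarily small error.

The sweep thus maps $E$ to $3J-E$ throughout the box, and $T$ to $-T$ at constant entropy. No Mott insulator is needed. One can start from any trapped gas with $T\ll J$, since only an exponentially small fraction of it lies outside the box. The same reflection carries over the thermodynamics of the ideal trapped gas [18]. For $1\ll N^{1/3}\ll J$, it condenses into the highest box state at $T_c\approx-0.94N^{1/3}$.

As a rough illustration, take $^7$Li with $\omega/2\pi=1$ kHz, $J=30$, and $\theta$ just below $0.1$. The box holds 27,000 states and spans $4\,\mu$K. At the center the standing wave has a period of $0.5\,\mu$m and $q\approx0.002$. Two- and three-body exits are detuned by about 100 Hz. For $10^3$ atoms filling the box, with $|a_{sc}|$ equal to 50 Bohr radii, the mean-field shift is of order 15 Hz and the collision rate of order $1\,{\rm s}^{-1}$.

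The scheme has limitations. The trap must be accurate, since level errors of size $\delta$ can reduce the margin $\gamma_m$ by $6m\delta$. A stray atom outside the box can absorb energy from the gas, although collisions conserve $S$ and so cannot start an avalanche. Molecule formation is not included in our model. Finally, we have assumed Eq. (16) rather than derived it, and it omits mean-field shifts. The spectrum, the closure of the box, and the bounds (7), (18), and (19) do not depend on that assumption.

In conclusion, the lattice depth threshold for negative kinetic temperature is not fundamental. An arbitrarily weak chirped standing wave in an ordinary trap closes an arbitrarily large set of motional states to collisions of every order, while leaving those collisions free to mix the states inside it.

---

[1] E. M. Purcell and R. V. Pound, Phys. Rev. **81**, 279 (1951).

[2] N. F. Ramsey, Phys. Rev. **103**, 20 (1956).

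[3] A. P. Mosk, Phys. Rev. Lett. **95**, 040403 (2005).

[4] A. Rapp, S. Mandt, and A. Rosch, Phys. Rev. Lett. **105**, 220405 (2010).

[5] S. Braun *et al.*, Science **339**, 52 (2013).

[6] M. Hasan *et al.*, arXiv:2509.20352.

[7] K. Baudin *et al.*, Phys. Rev. Lett. **130**, 063801 (2023).

[8] A. P. Veselov and A. B. Shabat, Funct. Anal. Appl. **27**, 81 (1993).

[9] D. Bermúdez and D. J. Fernández C., SIGMA **7**, 025 (2011).

[10] D. Cassettari *et al.*, arXiv:2410.13988.

[11] M. M. Crum, Q. J. Math. **6**, 121 (1955); P. Deift, Duke Math. J. **45**, 267 (1978).

[12] I. V. Krasovsky, Duke Math. J. **139**, 581 (2007); X.-B. Wu, S.-X. Xu, and Y.-Q. Zhao, Stud. Appl. Math. **140**, 221 (2018).

[13] Y. Chen and M. V. Feigin, J. Phys. A **39**, 12381 (2006).

[14] M. Holland, J. Williams, and J. Cooper, Phys. Rev. A **55**, 3670 (1997); D. Jaksch, C. W. Gardiner, and P. Zoller, Phys. Rev. A **56**, 575 (1997).

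[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966).

[16] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).

[17] S. Chelkowski, A. D. Bandrauk, and P. B. Corkum, Phys. Rev. Lett. **65**, 2355 (1990).

[18] F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).
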